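\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\us}{\underline\sigma}
\newcommand{\os}{\overline\sigma}
\newcommand{\bA}{\mathbb A}
\newcommand{\bI}{\mathbb I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Optimal Error Estimates for Dynkin Games under Model Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the trinomial scheme of Dolinsky and Gottesman for Dynkin games under volatility uncertainty converges at the rate $n^{-1/2}$. This improves their rate $n^{-1/4}$, and it holds also when the volatility may vanish. For any number of assets and uniformly elliptic covariance uncertainty, we construct recombining trees with the same rate. A game call option shows that both estimates are optimal.
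\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine the rate of convergence of recombining tree approximations for Dynkin games under volatility uncertainty. A seller chooses a stopping time $\gamma$, a buyer chooses a stopping time $\tau$, and in a game which starts at time $t$ the seller pays
\begin{equation}\label{H}
H(\gamma,\tau):=g(\gamma,B_\gamma)\bI_{\gamma<\tau}+f(\tau,B_\tau)\bI_{\tau\le\gamma}+\int_t^{\gamma\wedge\tau}h(u,B_u)\,du .
\end{equation}
The functions $f\le g$ and $h$ are Lipschitz. The asset price $B$ is an exponential martingale whose volatility is only known to lie in an interval $[\us,\os]$. Such games describe the game options of \cite{K1} in the uncertain volatility model of \cite{ALP}. Their general theory is due to Bayraktar and Yao \cite{BY}.

In \cite{DG}, Dolinsky and Gottesman approximated the value by trinomial trees with $n$ steps. Assuming $\us>0$, they bounded the error by $O(n^{-1/4})$. They left open the construction of recombining trees for several assets. We show that the error of their scheme is $O(n^{-1/2})$ for every volatility interval, including $\us=0$, under the same assumptions on the payoffs. We also answer the multidimensional question for uniformly elliptic uncertainty, with error $O(n^{-1/2})$ and a number of branches which does not depend on $n$. Neither rate can be improved.

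Let us compare this with related work. Without uncertainty, Kifer \cite{K2} obtained the rate $n^{-1/4}(\ln n)^{3/4}$ for path--dependent game options, and in \cite{K3} a dimension--dependent rate for multivariate diffusions. The rate in \cite{BDG} for one dimensional diffusions is $n^{-1/4}$. Iron and Kifer \cite{IK} reached $n^{-1/2}$ for the Black--Scholes game put, with approximations tailored to this option. Finite difference methods give the order $n^{-1/4}$ for optimal stopping of controlled diffusions \cite{GS}; see also \cite{J} for nonconvex obstacle problems and \cite{Kr2} for uniformly elliptic Bellman equations. For one dimensional nondegenerate uncertainty without stopping, Song \cite{S} recently proved the bound $(1+\ln n)n^{-1/2}$ in Peng's central limit theorem.

For one asset we follow \cite{K2,BDG,DG} in using the Skorokhod embedding. The clock of the tree and the true clock differ by about $n^{-1/2}$, and the rate $n^{-1/4}$ comes from the movement of the asset between the two maturity dates. We avoid this loss by giving one clock a small head start. The head start costs $O(n^{-1/2})$, and the event that it is used up contributes at most half of the maximal error. In particular, the limitation of the embedding technique discussed at the end of Section 4 in \cite{DG} can be overcome for path--independent payoffs.

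For several assets we start from Krylov's idea \cite{Kr1} of mollifying supersolutions. We use trees which match many Gaussian moments, and a mollifier of the width of one step which has polynomial tails. These tails reach the seller's stopping region, where the value is not a supersolution. We control their effect by an occupation estimate which needs no regularity of that region.

Section 2 states the results. Section 3 constructs the embeddings, and Section 4 treats the trinomial scheme. Section 5 deals with several assets. The auxiliary estimates are proved in Section 6, and the lower bound in Section 7.

\section{Preliminaries and Main Results}

Let $d\ge1$, $T>0$, and let $\bA$ be a nonempty compact convex set of symmetric nonnegative definite $d\times d$ matrices. A \emph{model started at} $(t,x)$, where $x\in(0,\infty)^d$, is a filtered probability space carrying a process
\[
B^i_u=x^i\exp\big(M^i_u-\langle M^i\rangle_u/2\big),\qquad u\ge t,\quad i=1,\dots,d .
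\]
Here $M$ is a continuous martingale with $M_t=0$ and $d\langle M\rangle_u=a_u\,du$, $a_u\in\bA$. Let $\mathcal P_{t,x}$ be the set of laws on the space of continuous paths under which the canonical process, with its natural filtration, is such a model.

As in \cite{DG}, we assume that $f\le g$ and that each $\phi\in\{f,g,h\}$ satisfies
\begin{equation}\label{lip}
|\phi(t,x)-\phi(t',x')|\le L\big((1+|x|)|t-t'|+|x-x'|\big),\qquad t,t'\in[0,T].
\end{equation}
We extend these functions to be constant in time on $(-\infty,0]$ and on $[T,\infty)$. The value of the game is
\begin{equation}\label{value}
V(t,x):=\sup_{P\in\mathcal P_{t,x}}\sup_\tau\inf_\gamma E_PH(\gamma,\tau)=\inf_\gamma\sup_{P\in\mathcal P_{t,x}}\sup_\tau E_PH(\gamma,\tau),
\end{equation}
where $\gamma,\tau$ are stopping times with values in $[t,T]$. The equality is part of Lemma \ref{lemV} below.

For a time step $\Delta$ put $\delta:=\sqrt\Delta$ and $\mathbb T:=\{T-j\Delta:j\ge0\}\cap[-1,T]$. Consider a family $\mathcal Y$ of random vectors $Y$ in $(0,\infty)^d$ with
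\begin{equation}\label{Y}
EY^i=1,\qquad E(Y^i-1)^2\le C\Delta .
\end{equation}
The corresponding discrete time robust game is solved by the recursion $U(T,\cdot):=f(T,\cdot)$ and, for $t\in\mathbb T$, $t<T$,
\begin{equation}\label{rec}
U(t,x):=f(t,x)\vee\Big(g(t,x)\wedge\Big[\Delta h(t,x)+\sup_{Y\in\mathcal Y}EU(t+\Delta,xY)\Big]\Big).
\end{equation}
Products and exponentials of vectors are taken by coordinates. Observe that $U$ is at least the term in square brackets where $U<g$, and at most this term where $U>f$. For $t\in[0,T)$ we write $V_n(t,s):=U(t,s)$ with $\Delta=(T-t)/n$.

Throughout, $C$ and $c$ denote positive constants which may depend on $d$, $T$, $\bA$, the payoffs and the scheme. They do not depend on $\Delta$, the starting point or the model.

\subsection{One asset}
Let $d=1$ and $\bA=[\us^2,\os^2]$, where $0\le\us\le\os$ and $\os>0$. Set $\ell:=\os\delta$, $\lambda:=\us^2/\os^2$, $\underline p:=e^{-4\ell}\lambda$ and
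\[
\Pi_p\phi(x):=(1-p)\phi(x)+p\,\frac{\phi(xe^{\ell})+e^{\ell}\phi(xe^{-\ell})}{1+e^{\ell}} .
\]
The scheme of \cite{DG} is (\ref{rec}) with the transition operators $\Pi_p$, $p\in[\underline p,1]$. In the notation of that paper, $V=V^{(I)}$ and $V_n=V^{I,n}$ with $I=[\us,\os]$.

\begin{thm}\label{thm1}
For the trinomial scheme there is a constant $C$ such that for all $n\ge1$, $t\in[0,T)$ and $s>0$,
\[
|V_n(t,s)-V(t,s)|\le C(1+s)\sqrt{(T-t)/n}.
\]
\end{thm}

\subsection{Several assets}
Now let $d$ be arbitrary and let all the matrices in $\bA$ be positive definite. Fix a compact set $\bA_0$ whose convex hull is $\bA$, and write $\bar a:=(a_{11},\dots,a_{dd})$.

A \emph{tree of order} $q\ge2$ consists of a fixed set $\Lambda=\epsilon\{-m,\dots,m\}^d$, a number $\Delta_0>0$, and probability measures $p_a=p_{a,\Delta}$ on $\Lambda$, for $a\in\bA$ and $\Delta\le\Delta_0$, which are continuous in $a$. We require that $p_a$ has the same moments up to order $q$ as the normal law $\mathcal N(-\delta\bar a/2,a)$, and that
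\[
\sum_{\xi\in\Lambda}p_a(\xi)e^{\delta\xi^i}=1,\qquad i=1,\dots,d .
\]
In (\ref{rec}) we take $Y=e^{\delta\xi}$, where $\xi$ has law $p_a$ and $a\in\bA_0$. The prices are martingales and the tree recombines. If $\bA$ is a polytope and $\bA_0$ is its set of vertices, then $V_n(t,s)$ is computed in $O(n^{d+1})$ operations.

\begin{thm}\label{thm2}
Trees of every order exist. There is $q=q(d,\bA,T)$ such that for every tree of order $q$, all $t\in[0,T)$, $s\in(0,\infty)^d$ and $n\ge T/\Delta_0$,
\[
|V_n(t,s)-V(t,s)|\le C(1+|s|)\sqrt{(T-t)/n}.
\]
\end{thm}

\begin{rem}
Proposition \ref{lower} shows that both rates are optimal, for every uncertainty set allowed in the theorems. As in \cite{DG}, the constants depend on this set. In particular, Theorem \ref{thm1} covers every $\us\ge0$, but we do not prove that its constant stays bounded as $\us\downarrow0$. We make no attempt to minimize $q$.
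\end{rem}

The next two lemmas are proved in Section 6. Parts (i) and (iii) of the second are in the spirit of \cite{BY}, and (iv) uses a scaling argument known for American options \cite{JLL}. We include proofs which cover our assumptions.

\begin{lem}\label{lemU}
Under (\ref{Y}), for $t,t'\in\mathbb T$,
\begin{equation}\label{reg}
|U(t,x)-U(t',x')|\le C\big(|x-x'|+(1+|x|)|t-t'|^{1/2}\big).
\end{equation}
\end{lem}

\begin{lem}\label{lemV}
For times in $(-1,T]$ the following hold.

(i) The two expressions in (\ref{value}) coincide. Moreover, $f\le V\le g$, $V(T,\cdot)=f(T,\cdot)$, and $V$ satisfies (\ref{reg}).

(ii) In the variables $(t,y)$, $y=\ln x$, for every $a\in\bA$,
\[
\partial_tV+\tfrac12\operatorname{tr}(aD_y^2V)-\tfrac12\bar a\cdot D_yV+h\le0
\]
in the sense of distributions on $\{t<T,\ V<g\}$.

(iii) In any model, let $\varsigma\le\varsigma'\le T$ be stopping times such that $V(u,B_u)<g(u,B_u)$ for $\varsigma\le u<\varsigma'$. Then
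\[
E\Big[V(\varsigma',B_{\varsigma'})+\int_\varsigma^{\varsigma'}h(u,B_u)\,du\Big]\le EV(\varsigma,B_\varsigma).
\]

(iv) For $d=1$, $|V(t,x)-V(t',x)|\le C(1+x)|\sqrt{T-t}-\sqrt{T-t'}|$.
\end{lem}

These lemmas give
\begin{equation}\label{crude}
|U(t,x)-V(t,x)|\le C(1+|x|)\sqrt{T-t}.
\end{equation}
Hence it suffices to prove both theorems for small $\Delta$.

\section{Skorokhod Embeddings with a Shifted Clock}

In this section and the next, $U$ is given by the trinomial scheme. Fix $t=T-n\Delta\in[0,T)$ and put $t_j:=t+j\Delta$. The minimum of an empty set is $\infty$.

Consider a model started at $(\theta_0,x)$, where $\theta_0\in(-1,T)$ may differ from $t$. Its initial $\sigma$--field will contain independent variables $\upsilon_1,\dots,\upsilon_n$, uniform on $[0,1]$. For finite stopping times $\theta_0\le\dots\le\theta_n$ put
\[
S_j:=B_{\theta_j},\qquad \cG_j:=\sigma(\upsilon_1,\dots,\upsilon_j,\theta_1,\dots,\theta_j,B_{\cdot\wedge\theta_j}),\qquad h_j:=h(t_j,S_j).
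\]
We call $(\theta_j)$ an \emph{embedding} if $S$ is a $\cG$--martingale, $|\ln(B_u/S_j)|\le2\ell$ on $[\theta_j,\theta_{j+1}]$, and
\begin{equation}\label{clock}
\theta_{j+1}-\theta_j=\Delta+\mu_{j+1}+r_{j+1}-r_j+O(\Delta\delta).
\end{equation}
Here the last term is bounded by $C\Delta\delta$, $|r_j|\le C\Delta$, and the $\mu_j$ are $\cG$--martingale differences with $E(\mu_{j+1}^2|\cG_j)\le C\Delta^2$.

To verify (\ref{clock}) we use the function
\[
\psi(z):=\frac{2}{\os^2}\Big(z+\ell\,\frac{\cosh\ell-e^z}{\sinh\ell}\Big),\qquad |z|\le\ell .
\]
It satisfies $\psi''-\psi'=-2/\os^2$, $\psi(\pm\ell)=0$, $|\psi'|\le C\delta$, $0\le\psi\le C\Delta$ and $\psi(0)=\Delta+O(\Delta^2)$. Let $\theta\le\theta'$ be stopping times, let $x_0$ be $\cF_\theta$--measurable, and suppose that $z_u:=\ln(B_u/x_0)$ stays in $[-\ell,\ell]$ between $\theta$ and $\theta'$. The It\^o formula gives
\begin{equation}\label{ito}
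\int_\theta^{\theta'}\frac{a_u}{\os^2}\,du=\psi(z_\theta)-\psi(z_{\theta'})+\int_\theta^{\theta'}\psi'(z_u)\,dM_u .
\end{equation}
By localization, the left side has conditional mean at most $C\Delta$ given $\cF_\theta$. Thus the stochastic integral has conditional mean zero and conditional second moment at most $C\Delta^2$.

\begin{lem}\label{emb1}
There are a model started at $(\theta_0,x)$ and an embedding such that for $j<n$,
\[
E\big(U(t_{j+1},S_{j+1})|\cG_j\big)=\max_{p\in[\underline p,1]}\Pi_pU(t_{j+1},\cdot)(S_j).
\]
\end{lem}

\begin{proof}
We drive $B$ by a Brownian motion independent of $(\upsilon_j)$. At time $\theta_j$ choose a maximizer $p\in\{\underline p,1\}$.
\begin{itemize}
\item If $p=1$, use the volatility $\os$ until $B$ hits $S_je^{\pm\ell}$.
\item If $p=\underline p>0$, use the volatility $\us$ until $B$ hits $S_je^{\pm\ell}$, provided that $\upsilon_{j+1}\le\underline p$. Otherwise the step has length zero.
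\item If $p=\underline p=0$, keep $B$ constant for a time $\Delta$.
\end{itemize}
Let $\theta_{j+1}$ be the end of the step. After $\theta_n$ use the volatility $\os$.

By the martingale property, the transition operator of $S$ is $\Pi_p$. By (\ref{ito}), the conditional mean length of the step is $\psi(0)$, $e^{-4\ell}\psi(0)$ or $\Delta$, respectively, and its conditional second moment is at most $C\Delta^2$. So (\ref{clock}) holds with $r_j=0$.
\end{proof}

Next, we go from a given model to the tree.

\begin{lem}\label{emb2}
Let $P\in\mathcal P_{\theta_0,x}$ and take $(\upsilon_j)$ independent of $B$. There are an embedding and a $\cG$--adapted process $Q$ such that $Q_0=U(t,x)$, $|Q_j-U(t_j,S_j)|\le C\delta S_j$ and
\begin{equation}\label{Q}
E(Q_{j+1}|\cG_j)+\Delta h_j\le Q_j+C\Delta\delta S_j\qquad\text{on }\{j<\zeta\wedge n\},
\end{equation}
where
\[
\zeta:=\min\{j\le n:\ U(t_j,y)=g(t_j,y)\text{ for some $y$ with }|\ln(y/S_j)|\le2\ell\}.
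\]
\end{lem}

\begin{proof}
\emph{The case $\us>0$.} Let $\varrho_0:=\theta_0$, and let $\varrho_{i+1}$ be the first time after $\varrho_i$ at which $B$ hits $B_{\varrho_i}e^{\pm\ell}$. From (\ref{ito}), these times are finite, $E((\varrho_{i+1}-\varrho_i)^2|\cF_{\varrho_i})\le C\Delta^2$, and
\[
\pi_i:=\psi(0)/E(\varrho_{i+1}-\varrho_i|\cF_{\varrho_i})\in[\lambda,1].
\]
Here $\cF$ is the canonical filtration. Put
\[
i_0:=0,\qquad i_{j+1}:=i_j+\bI_{\upsilon_{j+1}\le\pi_{i_j}},\qquad\theta_j:=\varrho_{i_j}.
\]
On $\{i_j=i\}$ the $\sigma$--field $\cG_j$ coincides with $\cF_{\varrho_i}\vee\sigma(\upsilon_1,\dots,\upsilon_j)$. Hence the next step has conditional mean length $\psi(0)$ and transition operator $\Pi_{\pi_i}$. We obtain (\ref{clock}) with $r_j=0$, and (\ref{rec}) gives (\ref{Q}) for $Q_j:=U(t_j,S_j)$.

\emph{The case $\us=0$.} Now $B$ may stay forever between two grid points. We therefore make a step also whenever the nondecreasing process
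\[
\iota_u:=\int_{\theta_0}^u(1-a_v/\os^2)\,dv
\]
has gained another $\Delta$. Set $x_0:=x$ and $l_0:=0$. Given $\theta_j,x_j,l_j$, let $\theta_{j+1}$ be the first time $u\ge\theta_j$ at which $B_u=x_je^{\pm\ell}$ or $\iota_u=(l_j+1)\Delta$. It is finite by (\ref{ito}). Define
\[
(x_{j+1},l_{j+1}):=\begin{cases}(S_{j+1},l_j)&\text{if }S_{j+1}=x_je^{\pm\ell},\\ (x_j,l_j+1)&\text{otherwise,}\end{cases}
\]
and put $r_j:=\iota_{\theta_j}-l_j\Delta-\psi(\ln(S_j/x_j))$. Then $|r_j|\le C\Delta$. Let $\mu_{j+1}$ be the stochastic integral in (\ref{ito}) over $[\theta_j,\theta_{j+1}]$, with $z_u=\ln(B_u/x_j)$. Adding the increment of $\iota$ to (\ref{ito}), we see that
\[
\theta_{j+1}-\theta_j-\mu_{j+1}-(r_{j+1}-r_j)
\]
equals $\psi(0)$ in the first alternative and $\Delta$ in the second. This proves (\ref{clock}).

Let $\mathcal I_j\phi$ be the affine function which agrees with $\phi$ at the two points $x_je^{\pm\ell}$. Set $Q_0:=U(t,x)$ and $Q_{j+1}:=\mathcal I_jU(t_{j+1},\cdot)(S_{j+1})$. The bound on $Q_j-U(t_j,S_j)$ follows from (\ref{reg}). Since $S$ is a martingale,
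\begin{equation}\label{chord}
E(Q_{j+1}|\cG_j)=\mathcal I_jU(t_{j+1},\cdot)(S_j).
\end{equation}
If $j=0$ or $x_j\ne x_{j-1}$, then $S_j=x_j$, $Q_j=U(t_j,S_j)$, and the right side of (\ref{chord}) is $\Pi_1U(t_{j+1},\cdot)(S_j)$. So (\ref{Q}) follows from (\ref{rec}).

Otherwise $Q_j=\mathcal I_jU(t_j,\cdot)(S_j)$. For $j<\zeta$, the admissible choice $p=0$ gives
\[
U(t_j,y)\ge\Delta h(t_j,y)+U(t_{j+1},y),\qquad y=x_je^{\pm\ell}.
\]
Interpolating these two inequalities at $S_j$, we again obtain (\ref{Q}).
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Fix a small $\Delta$ and set
\[
\cE:=\sup\Big\{\frac{|U(t,x)-V(t,x)|}{1+x}:\ t\in\mathbb T\cap[0,T],\ x>0\Big\},
\]
which is finite by (\ref{crude}). Let $A\ge1$ satisfy $A\sqrt{T\Delta}<1$. We will prove
\begin{equation}\label{self}
\cE\le CA\delta+C\cE/A
\end{equation}
with $C$ independent of $A$. A sufficiently large fixed $A$ then gives $\cE\le C\delta$ for small $\Delta$, which is the theorem.

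Fix $x>0$ and $t=T-n\Delta\ge0$. If $n\le A^2$, then (\ref{crude}) gives the required bound at $(t,x)$. So assume $n>A^2$, and define the head start
\[
b:=A\Delta\sqrt n<(T-t)\wedge1 .
\]
We have $b\le A\sqrt T\delta$, and Lemma \ref{lemV}(iv) yields
\begin{equation}\label{shift}
|V(t\pm b,x)-V(t,x)|\le CA\delta(1+x).
\end{equation}
For an embedding with $\theta_0=t\pm b$ put $\theta_{-1}:=\theta_0$ and
\begin{gather*}
B^*:=1+\max_{\theta_0\le u\le\theta_n}B_u,\qquad \Theta:=\max_{j\le n}|\theta_j-\theta_0-j\Delta|,\\
R:=B^*(\delta+b+\Theta)+\max_{j\le n}\Big|\int_{\theta_0}^{\theta_j}h(u,B_u)\,du-\Delta\sum_{i<j}h_i\Big| .
\end{gather*}
From (\ref{lip}), for $u\in[\theta_{j-1},\theta_j]$ and $\phi\in\{f,g\}$,
\begin{equation}\label{R}
|\phi(u,B_u)-\phi(t_j,S_j)|+\Big|\int_{\theta_0}^uh(v,B_v)\,dv-\Delta\sum_{i<j}h_i\Big|\le CR .
\end{equation}
Lemma \ref{est}, with the Chebyshev and Cauchy--Schwarz inequalities, gives
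\begin{equation}\label{small}
ER\le CA\delta(1+x),\qquad E[B^*\bI_{\Theta>b}]\le C(1+x)/A .
\end{equation}

\subsection{The upper bound for $V-U$}
Take $\theta_0=t+b$, a measure $P\in\mathcal P_{\theta_0,x}$, and a canonical stopping time $\tau$ with values in $[\theta_0,T]$. Apply Lemma \ref{emb2} and introduce the $\cG$--stopping times
\[
\eta:=\min\{j\le n:\theta_j\ge\tau\},\qquad\nu:=\min\{j\le n:\theta_j<t_j\},\qquad\kappa:=\eta\wedge\nu\wedge\zeta .
\]
Since $t_n=T\ge\tau$, we have $\kappa\le n$. The seller follows the tree until the head start is lost, and afterwards follows $V$:
\[
\gamma:=\begin{cases}T\wedge\theta_\zeta&\text{if }\zeta<\nu,\\
T\wedge\inf\{u\in[\theta_\nu,T]:V(u,B_u)=g(u,B_u)\}&\text{if }\nu\le\zeta\wedge n,\\
T&\text{if }\nu=\zeta=\infty.\end{cases}
\]
For fixed $(\upsilon_j)$ this is a canonical stopping time.

If $\kappa=\eta$, then $\tau\le\gamma$ and $\tau\in[\theta_{\kappa-1},\theta_\kappa]$, and we use $f\le U$. If $\kappa=\zeta<\eta\wedge\nu$, then $\gamma=\theta_\kappa<\tau$ and $g(t_\kappa,S_\kappa)\le U(t_\kappa,S_\kappa)+C\delta B^*$. In both cases (\ref{R}) gives
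\[
H(\gamma,\tau)\le Q_\kappa+\Delta\sum_{i<\kappa}h_i+CR .
\]
The remaining event is $F:=\{\kappa=\nu<\eta\}$, and on it $\theta_\nu<\tau$. Apply Lemma \ref{lemV}(iii) to the stopping times which equal $\theta_\nu$ and $\gamma\wedge\tau$ on $F$, and equal $T$ elsewhere. We get
\[
E[\bI_FH(\gamma,\tau)]\le E\Big[\bI_F\Big(V(\theta_\nu,S_\nu)+\int_{\theta_0}^{\theta_\nu}h(u,B_u)\,du\Big)\Big].
\]
On $F$ we have $\Theta>b$ and $t_\nu-\Delta\le\theta_{\nu-1}\le\theta_\nu<t_\nu$. By Lemma \ref{lemV}(i) and the definition of $\cE$,
\[
V(\theta_\nu,S_\nu)\le U(t_\nu,S_\nu)+(C\delta+\cE)B^*\qquad\text{on }F.
\]
Combining the three cases and using (\ref{Q}) and (\ref{small}), we arrive at
\begin{align*}
EH(\gamma,\tau)&\le E\Big[Q_\kappa+\Delta\sum_{i<\kappa}h_i\Big]+C\,ER+\cE\,E[B^*\bI_{\Theta>b}]\\
&\le U(t,x)+C(1+x)(A\delta+\cE/A).
\end{align*}
By the Fubini theorem, the infimum over canonical stopping times of the seller obeys the same bound. Taking the supremum over $P$ and $\tau$ and using (\ref{shift}),
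\begin{equation}\label{up}
V(t,x)\le U(t,x)+C(1+x)(A\delta+\cE/A).
\end{equation}

\subsection{The upper bound for $U-V$}
Take $\theta_0=t-b$ and the model of Lemma \ref{emb1}. Let $\gamma$ be the first time $u\le T$ with $V(u,B_u)=g(u,B_u)$, and $\gamma:=\infty$ if there is none. Define the $\cG$--stopping times
\begin{gather*}
\eta:=\min\{j:U(t_j,S_j)=f(t_j,S_j)\}\le n,\qquad\zeta:=\min\{j\le n:\theta_j\ge\gamma\},\\
\nu:=\min\{j\le n:\theta_j>t_j\},\qquad\kappa:=\eta\wedge\nu\wedge\zeta .
\end{gather*}
From (\ref{rec}) and Lemma \ref{emb1},
\begin{equation}\label{sub}
U(t,x)\le E\Big[U(t_\kappa,S_\kappa)+\Delta\sum_{i<\kappa}h_i\Big].
\end{equation}
With $t_\infty:=\infty$, the time $t_\nu$ is a stopping time of the model, because $\{t_\nu\le u\}=\bigcup_{t_j\le u}\{\theta_j>t_j\}$. If $\nu\le n$, then $\theta_{\nu-1}<t_\nu<\theta_\nu$ and $\Theta>b$. If $\nu=\infty$, then $\theta_\eta\le T$. Consequently $\varsigma:=\gamma\wedge t_\nu\wedge\theta_\eta$ satisfies $\varsigma\le T$ and $\varsigma\in[\theta_{\kappa-1},\theta_\kappa]$. We claim that
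\[
U(t_\kappa,S_\kappa)\le V(\varsigma,B_\varsigma)+CR+\cE B^*\bI_{\Theta>b}.
\]
If $\varsigma=\gamma$, this follows from $U\le g$ and (\ref{R}). If $\varsigma=t_\nu<\gamma$, then $\kappa=\nu$, and we use (\ref{reg}) and the definition of $\cE$. If $\varsigma=\theta_\eta<\gamma\wedge t_\nu$, then $\kappa=\eta$, and we use $f\le V$ and (\ref{R}).

Insert the claim into (\ref{sub}) and apply Lemma \ref{lemV}(iii) on $[\theta_0,\varsigma]$. In view of (\ref{R}) and (\ref{small}),
\[
U(t,x)\le V(t-b,x)+C(1+x)(A\delta+\cE/A).
\]
Together with (\ref{shift}) and (\ref{up}), this proves (\ref{self}). \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Construction of the trees}
Fix $q$. Let $\Phi_\delta(\xi)$ be the vector formed by the monomials of degree at most $q$ and the $d$ functions $\sum_{l>q}\delta^{l-q-1}(\xi^i)^l/l!$. Let $G$ have law $\mathcal N(-\delta\bar a/2,a)$. Since $Ee^{\delta G^i}=1$, we need nonnegative weights with $\sum_\Lambda p_a\Phi_\delta=E\Phi_\delta(G)$.

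Denote by $\varphi_a$ the density of $\mathcal N(0,a)$ and put
\[
\mathbf G:=\epsilon^d\sum_\Lambda\varphi_a\Phi_\delta\Phi_\delta^\top,\qquad \mathbf v:=E\Phi_\delta(G)-\epsilon^d\sum_\Lambda\varphi_a\Phi_\delta .
\]
If $\mathbf G$ is invertible, the required identity holds for
\[
p_a(\xi):=\epsilon^d\varphi_a(\xi)\big(1+\Phi_\delta(\xi)^\top\mathbf G^{-1}\mathbf v\big).
\]
Keep $K:=\epsilon m\ge1$ fixed and let $\epsilon,\delta\to0$. Uniformly in $a$,
\[
\mathbf G\to\int_{[-K,K]^d}\varphi_a\Phi_0\Phi_0^\top,\qquad \mathbf v\to\int_{\mathbb R^d\setminus[-K,K]^d}\varphi_a\Phi_0 .
\]
The components of $\Phi_0$ are linearly independent polynomials, so the first limit is at least $c\,\mathrm{Id}$, with $c$ independent of $K$. The second limit is $O(e^{-cK^2})$, while $|\Phi_0|\le CK^{q+1}$ on the cube. Choose $K$ large, and then $\epsilon$ and $\Delta_0$ small. Then $|\Phi_\delta^\top\mathbf G^{-1}\mathbf v|\le1/2$ on $\Lambda$, and we have a tree of order $q$.

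\subsection{Mollification}
From now on we use the variables $z=(r,y)\in\mathbb R^{1+d}$, which correspond to the time $T+r\Delta$ and the price $e^{\delta y}$. We keep the names $f,g,h,U,V$. Extend $U$ by $U(r,y):=U(\lceil r\rceil,y)$, and extend $U$ and $V$ to $r>0$ by their terminal values. Only times greater than $-1/2$ will be used.

Let $n\Delta\le T$ and $w(z):=1+\sum_ie^{\delta y^i}$. For $-n\le r\le0$, each of the five functions satisfies
\begin{equation}\label{scaled}
|\phi(z)|\le Cw(z),\qquad|\phi(z+z')-\phi(z)|\le C\delta(1+|z'|)w(z),\quad|z'|\le2/\delta .
\end{equation}
The continuous and the discrete generators are
\[
\cL_a:=\partial_r+\tfrac12\operatorname{tr}(aD_y^2)-\tfrac\delta2\,\bar a\cdot D_y,\qquad
\cD_a\phi(r,y):=\sum_{\xi\in\Lambda} p_a(\xi)\phi(r+1,y+\xi)-\phi(r,y).
\]

\begin{lem}\label{kernel}
Let $N>d+1$ be an integer, and consider a tree of order $q=2N+4$. There are smooth probability densities $k,k_a',k_a''$ on $\mathbb R^{1+d}$, with $k$ independent of $a$, such that
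\[
\cD_ak=\cL_ak'_a,\qquad\cL_ak=\cD_ak''_a,\qquad a\in\bA .
\]
These densities and their derivatives of order at most two are bounded by $C(1+|z|)^{-N}$, uniformly in $a$ and $\Delta$.
\end{lem}

\begin{proof}
We identify a finite signed measure $\mu$ with the operator $\mu\phi(z):=\int\phi(z+z')\mu(dz')$. Such operators commute with one another and with derivatives. Let $P_u$ be the law of $(u,G_u)$, where $G_u$ has law $\mathcal N(-u\delta\bar a/2,ua)$. On smooth functions with bounded derivatives, $\frac{d}{du}P_u=\cL_aP_u$.

The measure $\mathcal R:=\cD_a+1-P_1$ lives on $\{1\}\times\mathbb R^d$. Its moments up to order $q$ vanish, and its absolute moments of each order are uniformly bounded. For $u\ge1$, expand the density of $G_u$ by the Taylor formula of order $q$ inside the convolution $P_u\mathcal R$. Only the remainder survives, and its $q+1$ derivatives contribute a factor $u^{-(q+1)/2}$. Hence
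\[
\int(1+|z|)^{N+1}\,|P_u\mathcal R|(dz)\le Cu^{N+1-(q+1)/2}=Cu^{-3/2}.
\]
For $u\le1$ this integral is bounded. Therefore
\[
\mu_a:=\int_0^1P_u\,du-\int_0^\infty P_u\mathcal R\,du
\]
has total mass one, and
\begin{equation}\label{mu}
\int(1+|z|)^{N+1}|\mu_a|(dz)\le C,\qquad \cL_a\mu_a=(P_1-1)+\mathcal R=\cD_a .
\end{equation}

Next, we choose $k$ so that $\mu_a$ hardly changes it. Convolve $(1+|z|)^{-N}$ with a nonzero nonnegative Schwartz function whose Fourier transform has compact support. After normalization we get a probability density $k_1$, bounded above and below by multiples of $(1+|z|)^{-N}$. There is a Schwartz function $\varphi$ with $k_1=\varphi*k_1$. So each differentiation of $k_1$ amounts to a convolution with a first derivative of $\varphi$, and for some $C_0$ and all multi--indices $\mathbf i$,
\[
|\partial^{\mathbf i}k_1(z)|\le C_0^{|\mathbf i|+1}(1+|z|)^{-N}.
\]
For $K\ge1$ let $k:=K^{-d-1}k_1(\cdot/K)$. Consider the Banach space of smooth functions with finite norm
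\[
\|\phi\|:=\sup_{\mathbf i,z}\,(K/C_0)^{|\mathbf i|}(1+|z|/K)^N|\partial^{\mathbf i}\phi(z)| .
\]
It contains $k$. With constants independent of $K$, we have $k(z)\ge c\|k\|(1+|z|/K)^{-N}$ and, by the mean value theorem,
\[
\|\phi(\cdot+z')-\phi\|\le CK^{-1}(1+|z'|)^{N+1}\|\phi\| .
\]
By (\ref{mu}), the operator norm of $\mu_a-1$ is at most $C/K$. For a sufficiently large fixed $K$, the Neumann series shows that $\mu_a$ is invertible and that
\[
k_a':=\mu_ak,\qquad k_a'':=\mu_a^{-1}k
\]
have norm at most $2\|k\|$ and lie between $k/2$ and $3k/2$. They have integral one, because $\mu_a$ preserves integrals. The two identities follow from (\ref{mu}).
\end{proof}

Fix a smooth function $0\le\chi\le1$, equal to one on $\{|z|\le1/2\}$ and with compact support in $\{|z|<1\}$. Put $\chi_R:=\chi(\cdot/R)$. Let $N=\beta+d+2$ with an integer $\beta\ge2$, and define
\[
\tilde V:=(\chi_{1/\delta}k)*V,\qquad\tilde U:=(\chi_{1/\delta}k)*U .
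\]
From (\ref{scaled}),
\begin{equation}\label{close}
|\tilde V-V|+|\tilde U-U|\le C\delta w,\qquad -n\le r\le0 .
\end{equation}
Let $\Gamma_V$ and $\Gamma_U$ be the closures of $\{r\le0:V=g\}$ and $\{r\le0:U(r,y)=g(\lceil r\rceil,y)\}$, respectively. For a closed set $\Gamma$ put
\begin{align*}
\rho_\Gamma(z)&:=\inf_{(r',y')\in\Gamma}\max\big(|r-r'|^{1/2},|y-y'|\big),\\
F_\Gamma(z)&:=\delta w(z)\big(\Delta+(1+|r|)^{-\beta}+(1+\rho_\Gamma(z))^{-\beta}\big).
\end{align*}

\begin{lem}\label{cons}
For $-n\le r\le0$ and $a\in\bA$,
\[
\cD_a\tilde V+\Delta h\le CF_{\Gamma_V},\qquad\cL_a\tilde U+\Delta h\le CF_{\Gamma_U}.
\]
\end{lem}

\begin{proof}
Fix $z$ and let $R:=\min(\rho_{\Gamma_V}(z),|r|-1,1/\delta)$. Suppose first that $R\ge1$. The open Euclidean ball of radius $R$ about $z$ lies in $\{r<-1\}\setminus\Gamma_V$. There $\cL_aV\le-\Delta h$, by Lemma \ref{lemV}(ii). Since $k_a'\ge0$, (\ref{scaled}) gives
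\[
\big(\cL_a(\chi_Rk_a')\big)*V(z)\le-\Delta\,(\chi_Rk_a')*h(z)\le-\Delta h(z)+C\Delta w(z)(\delta+R^{-\beta}).
\]
Consider the function $\omega:=\cD_a(\chi_{1/\delta}k)-\cL_a(\chi_Rk_a')$. It has integral zero, is supported in $\{|z'|\le2/\delta\}$, and is bounded by $C(1+|z'|)^{-N}$. By Lemma \ref{kernel} it vanishes for $|z'|<R/2-C$. Hence
\[
|\omega*V(z)|=\Big|\int\omega(z')\big(V(z-z')-V(z)\big)dz'\Big|\le C\delta w(z)R^{-\beta}.
\]
Adding the two estimates and using $\delta^\beta\le\Delta$, we get the first inequality. If $R<1$, then $F_{\Gamma_V}(z)\ge c\delta w(z)$, and the same computation with $\chi_R$ replaced by zero gives $|\cD_a\tilde V(z)|\le C\delta w(z)$, which suffices.

For $a\in\bA_0$, the recursion (\ref{rec}) gives $\cD_aU\le-\Delta h+C\Delta^2w$ on $\{r<-1\}\setminus\Gamma_U$. We repeat the argument with $\cL_a$ and $\cD_a$ interchanged and with $k_a''$ in place of $k_a'$. This proves the second inequality for $a\in\bA_0$. It extends to $\bA$, since $\cL_a$ is affine in $a$.
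\end{proof}

\subsection{The time spent near a stopping region}
Let $Y_j$, $j\ge0$, be $\delta^{-1}$ times the logarithm of the price after $j$ time steps. This may refer to the tree with any adapted choice of $a$, or to any continuous time model. Write $E_j$ and $P_j$ for conditioning on the past at step $j$. For small $\Delta$, the increments $\xi=Y_{j+1}-Y_j$ satisfy
\begin{equation}\label{incr}
|E_j\xi|\le c_1\delta,\qquad c_1^{-1}\mathrm{Id}\le E_j\xi\xi^\top\le c_1\mathrm{Id},\qquad E_j|\xi|^p\le C_p\quad(p\ge2).
\end{equation}
The constant $c_1$ depends only on $d$ and $\bA$, whereas $C_p$ may depend on the tree. Put $Z_j:=(j-n,Y_j)$.

\begin{lem}\label{occ}
There is an integer $\beta\ge2$, depending only on $d,c_1,T$, with the following property. There are $\rho_0$ and $C$, which may also depend on the $C_p$, such that for every closed set $\Gamma$ and $\zeta:=\min\{j:\rho_\Gamma(Z_j)\le\rho_0\}$,
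\[
E\Big(\sum_{j<\zeta\wedge n}(1+\rho_\Gamma(Z_j))^{-\beta}\Big)^2\le C .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} For each $K\ge1$ there are $\pi_K\in(0,1)$, depending only on $K,d,c_1,T$, and an integer $l_K\ge1$, such that
\begin{equation}\label{ball}
P_j\big(|Y_{j+l}-y|\le\sqrt l\big)\ge\pi_K
\end{equation}
whenever $l_K\le l\le3n$, the point $y$ is known at step $j$, and $|y-Y_j|\le K\sqrt l$.

We use a barrier of the type familiar from \cite{KS}. Put
\[
X_i:=l^{-1/2}\big(Y_{j+i}-Y_j-\tfrac il(y-Y_j)\big),\qquad 0\le i\le l.
\]
For large $l$, an increment of $X$ has conditional mean $v/l$ with $|v|\le K+c_1\sqrt{3T}$. Its conditional second moment matrix is $\Sigma/l$ with $(2c_1)^{-1}\mathrm{Id}\le\Sigma\le2c_1\mathrm{Id}$. Let $\vartheta(x):=(1-|x|^2)^+$ and $\Psi:=\vartheta^4$, a function with bounded third derivatives. Then
\begin{align*}
\tfrac12\operatorname{tr}(\Sigma D^2\Psi)+v\cdot D\Psi
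&=24\vartheta^2x^\top\Sigma x-4\vartheta^3(\operatorname{tr}\Sigma+2v\cdot x)\\
&\ge c_2\vartheta^2-c_3\vartheta^3\ge-c_4\Psi ,
\end{align*}
where $c_2,c_3,c_4>0$ depend only on $K,d,c_1,T$. The Taylor formula yields
\[
E_j\Psi(X_{i+1})\ge(1-c_4/l)E_j\Psi(X_i)-Cl^{-3/2}.
\]
So $E_j\Psi(X_l)\ge e^{-c_4}/2=:\pi_K$ for large $l$, and (\ref{ball}) follows.

\emph{Step 2.} Define $\alpha>0$ by $\pi_2=2^{-\alpha/2}$, and let $\beta:=\lceil\alpha\rceil+3$. Let $K=2^{i_0}+1$, with $i_0\ge1$ to be chosen in Step 3. Put $l^*:=l_{2K}\vee l_2$ and $\rho_0:=\sqrt{2l^*+1}$.

Let $R$ be an integer with $\rho_0<R<\sqrt n$. Denote by $O_j$ the event, known at step $j$, that $\Gamma$ contains a point $(r',y')$ with
\[
R^2\le r'-(j-n)\le3R^2,\qquad|y'-Y_j|\le KR .
\]
On $O_j$ choose such a point measurably, and let $l:=\lfloor r'-(j-n)\rfloor$. Apply (\ref{ball}), with the constant $2K$, to the next $\lfloor l/2\rfloor$ steps. With probability at least $\pi_{2K}$, the distance to $y'$ is then at most the square root of the number of steps which remain until $j+l$.

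Repeat this halving, now with the constant $2$, until at most $2l^*$ steps remain. This takes at most $\log_2l$ repetitions. If all of them succeed, then $\rho_\Gamma\le\rho_0$ at the end. Thus on $O_j$,
\[
P_j(\zeta\le j+3R^2)\ge\pi_{2K}\,l^{-\alpha/2}\ge cR^{-\alpha},
\]
and consequently
\begin{equation}\label{exposed}
\sum_{j<n}P(O_j,\ j<\zeta)\le CR^\alpha\sum_jP(j<\zeta\le j+3R^2)\le CR^{\alpha+2}.
\end{equation}

\emph{Step 3.} For $R\in\mathbb N$ let $J(R):=\sum_{j<n}P(j<\zeta,\ \rho_\Gamma(Z_j)\le R)$. We have $J(R)=0$ for $R\le\rho_0$, and $J(R)\le R^2$ for $R\ge\sqrt n$.

In the remaining range put $l:=2R^2$, and suppose that $j+l<\zeta$ and $\rho_\Gamma(Z_{j+l})\le R$. If $|Y_{j+l}-Y_j|\le2^{i_0}R$, then $O_j$ occurs. Otherwise $2^iR<|Y_{j+l}-Y_j|\le2^{i+1}R$ for some $i\ge i_0$, and then $\rho_\Gamma(Z_j)\le2^{i+2}R$. From (\ref{incr}) and the Burkholder--Davis--Gundy inequality,
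\[
P_j\big(|Y_{j+l}-Y_j|>2^iR\big)\le C_*2^{-i(\alpha+3)},
\]
where $C_*$ does not depend on $i_0$. Together with (\ref{exposed}), this gives
\[
J(R)\le2R^2+CR^{\alpha+2}+C_*\sum_{i\ge i_0}2^{-i(\alpha+3)}J(2^{i+2}R).
\]
Choose $i_0$ with $C_*4^{\alpha+2}\sum_{i\ge i_0}2^{-i}\le1/2$. The number $J^*:=\sup_RR^{-\alpha-2}J(R)$ is finite and satisfies $J^*\le C+J^*/2$. So $J(R)\le CR^{\alpha+2}$.

Put $b_j:=(1+\rho_\Gamma(Z_j))^{-\beta}\bI_{j<\zeta\wedge n}$. Summing over dyadic $R$, we get $E\sum_jb_j\le C$. The argument applies equally to the process started at step $j$ and conditioned on any event of its past. Hence $E_j\sum_{i\ge j}b_i\le C$, and
\[
E\Big(\sum_jb_j\Big)^2\le2E\sum_jb_j\,E_j\sum_{i\ge j}b_i\le C.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Take $\beta$ from Lemma \ref{occ}; it does not depend on the tree. Put $N:=\beta+d+2$ and $q:=2N+4$, and fix a tree of order $q$. Let the price start from $s$ at time $t=T-n\Delta$. The Doob inequality gives $E\max_{j\le n}w(Z_j)^2\le C(1+|s|)^2$. From Lemma \ref{occ} and the Cauchy--Schwarz inequality,
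\begin{equation}\label{sumF}
E\sum_{j<\zeta\wedge n}F_\Gamma(Z_j)\le C\delta(1+|s|).
\end{equation}

First, run the tree with maximizers in (\ref{rec}). Let $\eta\le n$ be the first step at which $U=f$, let $\zeta$ correspond to $\Gamma_V$, and put $\kappa:=\eta\wedge\zeta$. At $Z_\kappa$, either $U=f\le V$, or (\ref{scaled}) gives $U\le g\le V+C\delta w$. Using (\ref{close}), Lemma \ref{cons} and (\ref{sumF}), we obtain
\begin{align*}
U(Z_0)&\le E\Big[U(Z_\kappa)+\Delta\sum_{j<\kappa}h(Z_j)\Big]\\
&\le E\Big[\tilde V(Z_\kappa)+\Delta\sum_{j<\kappa}h(Z_j)\Big]+C\delta(1+|s|)\le V(Z_0)+C\delta(1+|s|).
\end{align*}

Conversely, let $P\in\mathcal P_{t,s}$ and put $Z_v:=(v-n,\delta^{-1}\ln B_{t+v\Delta})$ for real $v\ge0$. Let $\zeta$ correspond to $\Gamma=\Gamma_U$, and let the seller use $\gamma:=t+(\zeta\wedge n)\Delta$. For $v\in[j,j+1]$ we have $\rho_\Gamma(Z_j)\le\rho_\Gamma(Z_v)+1+|Z_v-Z_j|$, and $|Z_v-Z_j|$ has bounded conditional exponential moments. Therefore
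\begin{equation}\label{between}
E_jF_\Gamma(Z_v)\le CF_\Gamma(Z_j).
\end{equation}
Given $\tau$, put $\varsigma:=(\gamma\wedge\tau-t)/\Delta$. If $\tau\le\gamma$, we use $f\le U+C\delta w$ at $Z_\varsigma$. If $\gamma<\tau$, then $\varsigma=\zeta<n$, and (\ref{scaled}) gives $g\le U+C\delta w$ at $Z_\varsigma$. Hence
\begin{align*}
E_PH(\gamma,\tau)&\le E_P\Big[\tilde U(Z_\varsigma)+\Delta\int_0^\varsigma h(Z_v)\,dv\Big]+C\delta(1+|s|)\\
&\le U(Z_0)+C\delta(1+|s|).
\end{align*}
The last step follows from the It\^o formula, Lemma \ref{cons}, (\ref{between}), (\ref{sumF}) and (\ref{close}). The stochastic integral is a martingale, since $|D_y\tilde U|\le Cw$. Taking the supremum over $P$ and $\tau$ completes the proof. \qed

\section{Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lemU}]
The map $(f,g,v)\mapsto f\vee(g\wedge v)$ is $1$--Lipschitz in the maximum norm, and $E\|xY-x'Y\|_1=\|x-x'\|_1$. By backward induction, $U(t,\cdot)$ is $L(1+T-t)$--Lipschitz with respect to $\|\cdot\|_1$.

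Let $\mathcal S\phi(x):=\sup_YE\phi(xY)$ and $w(x):=1+\|x\|_1$, so that $\mathcal Sw=w$. Fix $x_0$ and put $\phi_j:=\mathcal S^j|\cdot-x_0|$. By the Jensen inequality and (\ref{Y}),
\[
\phi_j\ge\phi_0,\qquad\phi_j(x_0)^2\le|x_0|^2\big((1+C\Delta)^j-1\big).
\]
Since $f\le U\le f\vee(\Delta h+\mathcal SU(\cdot+\Delta))$, induction gives
\[
|U(T-j\Delta,x)-f(T,x_0)|\le L\phi_j(x)+Cj\Delta w(x).
\]
Thus $|U(T-b,\cdot)-U(T,\cdot)|\le C\sqrt b\,w$ for $b=j\Delta$. A time shift by $b$ changes $f,g,h$ by at most $Lbw$. Another backward induction yields
\[
|U(t-b,\cdot)-U(t,\cdot)|\le\big(C\sqrt b+L(T-t)b\big)w.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemV}]
Let $W_m$ solve (\ref{rec}) with time step $\varepsilon=(T+1)/m$ and with $\ln Y$ of law $\mathcal N(-\varepsilon\bar a/2,\varepsilon a)$, $a\in\bA$. Interpolate linearly in time. By Lemma \ref{lemU}, a subsequence converges locally uniformly to a function $W$. It satisfies (\ref{reg}), $f\le W\le g$ and $W(T,\cdot)=f(T,\cdot)$. We prove (ii) and (iii) for $W$, and then identify $W$ with both sides of (\ref{value}).

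Let $O:=\{-1<t<T,\ W<g\}$. On a compact subset of $O$, for large $m$ and at grid times,
\[
EW_m(t+\varepsilon,xY)-W_m(t,x)+\varepsilon h(t,x)\le0 .
\]
Multiply by a nonnegative test function, integrate in $y=\ln x$ and sum over the grid times. Move the translations to the test function and let $m\to\infty$. This gives (ii) for $W$.

The inequality in (ii) has constant coefficients. Hence, on a compact subset of $O$, sufficiently fine mollifications of $W$ and $h$ in $(t,y)$ satisfy it pointwise for all $a\in\bA$. Apply the It\^o formula from $\varsigma$ until the earlier of $\varsigma'$ and the exit from the interior of this subset. Remove the mollification and let the subsets exhaust $O$. The stopping times increase to $\varsigma'$. Since $\sup_{u\le T}|B_u|$ is integrable, we obtain (iii) for $W$.

In particular, in any model started at $(t,x)$, the stopping time $\gamma^*:=T\wedge\inf\{u:W(u,B_u)=g(u,B_u)\}$ satisfies
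\begin{equation}\label{ver}
EH(\gamma^*,\tau)\le W(t,x)\qquad\text{for all }\tau .
\end{equation}
So the second expression in (\ref{value}) is at most $W$.

For the converse, let $t_m$ be the first grid time not smaller than $t$. Define $P_m\in\mathcal P_{t,x}$ by using a fixed covariance on $[t,t_m]$, and a measurable maximizer in the recursion on each later grid interval. Let $\tau_m\ge t_m$ be the first grid time at which $W_m=f$. Along the grid times up to $\tau_m$, the process $W_m(u,B_u)$ plus the accumulated discrete running payoff is a submartingale. Given $\gamma$, round it up to the grid, and use optional stopping and $W_m\le g$. We get
\[
E_{P_m}W_m(t_m,B_{t_m})\le E_{P_m}H(\gamma,\tau_m)+o(1).
\]
The error is uniform in $\gamma$, by (\ref{lip}) and because the expected modulus of continuity of $B$ on $[t,T]$ tends to zero uniformly over the models. So the first expression in (\ref{value}) is at least $W$. This proves (i)--(iii).

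It remains to prove (iv). By (\ref{ver}), $V(t,x)$ is also the supremum of $\sup_\tau\inf_\gamma EH(\gamma,\tau)$ over all models, each with its own filtration. For $r=\sqrt{T-t}>0$, a linear time change represents these models as
\[
B_{T-r^2(1-v)}=X^r_v:=x\exp\big(rM_v-r^2\langle M\rangle_v/2\big),\qquad v\in[0,1],
\]
where $M_0=0$ and $d\langle M\rangle_v/dv\in\bA$. The martingales and the stopping times now range over sets which do not depend on $r$. The Doob and Cauchy--Schwarz inequalities give $E\sup_v|\partial_rX^r_v|\le Cx$. By (\ref{lip}), each expected payoff is $C(1+x)$--Lipschitz in $r$, and (iv) follows.
\end{proof}

Finally, we prove the estimates which were used in (\ref{small}).

\begin{lem}\label{est}
For an embedding with $|\theta_0-t|=b$,
\[
E(B^*)^2\le C(1+x)^2,\qquad E\Theta^2\le Cn\Delta^2,\qquad ER\le C(1+x)(\delta+b).
\]
\end{lem}

\begin{proof}
The martingale $S$ satisfies $|S_{j+1}/S_j-1|\le C\delta$. Hence $ES_n^2\le x^2(1+C\Delta)^n$, and the Doob inequality gives the first bound. For the second, sum (\ref{clock}), apply the Doob inequality to $\sum\mu_j$, and note that $n\Delta\delta\le\sqrt{Tn}\,\Delta$.

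These two bounds give $E[B^*(\delta+b+\Theta)]\le C(1+x)(\delta+b)$. The expression under the maximum in the definition of $R$ equals
\[
\sum_{i<j}\int_{\theta_i}^{\theta_{i+1}}\big(h(u,B_u)-h_i\big)du+\sum_{i<j}h_i(\theta_{i+1}-\theta_i-\Delta).
\]
The first sum is bounded in absolute value by
\[
CB^*\min(1,\delta+b+\Theta)(T+\Theta)\le CB^*(\delta+b+\Theta).
\]
In the second sum we insert (\ref{clock}). The maximum of the martingale $\sum h_i\mu_{i+1}$ has $L^2$ norm at most $C(1+x)\Delta\sqrt n\le C(1+x)\delta$. Since $|h_i|\le CB^*$ and $|h_{i+1}-h_i|\le C\delta B^*$, summation by parts bounds $|\sum h_i(r_{i+1}-r_i)|$ by $C\delta B^*$. The terms $O(\Delta\delta)$ also contribute at most $C\delta B^*$.
\end{proof}

\section{Game Options and Optimality of the Rate}

Consider a game call option on the first asset, with strike $K>0$ and cancellation penalty $(K-x^1)^+$. That is,
\[
f(t,x)=(x^1-K)^+,\qquad g(t,x)=|x^1-K|,\qquad h\equiv0 .
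\]

\begin{prop}\label{lower}
Take any of the schemes in Theorems \ref{thm1} and \ref{thm2}. For every $s$ with $s^1<K$,
\[
\limsup_{n\to\infty}\sqrt n\,\big(V_n(0,s)-V(0,s)\big)>0 .
\]
Moreover, for all large $n$,
\[
\sup_{K/3\le s^1\le K/2}\big(V_n(0,s)-V(0,s)\big)\ge cn^{-1/2}.
\]
\end{prop}

\begin{proof}
In continuous time, a seller who cancels when $B^1$ first reaches $K$ pays nothing. Since $V\ge f$, we have $V(0,s)=0$.

In the tree, the first price $S^1$ lies on the grid $s^1\exp(c_0n^{-1/2}\mathbb Z)$, where $c_0=\os\sqrt T$ or $c_0=\epsilon\sqrt T$. Suppose that
\begin{equation}\label{miss}
\operatorname{dist}\big(c_0^{-1}\sqrt n\,\ln(K/s^1),\mathbb Z\big)\ge1/4 .
\end{equation}
Then $g\ge cn^{-1/2}$ at every node, and $f\ge cn^{-1/2}$ at every node with $x^1>K$. Use the same transition law at all nodes, namely $\Pi_1$ or a fixed $p_a$ with $a\in\bA_0$. Backward induction in (\ref{rec}) gives
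\[
V_n(0,s)\ge cn^{-1/2}P(S_n^1>K).
\]
By the central limit theorem, this probability has a positive limit. It is also nondecreasing in $s^1$.

For fixed $s^1<K$, condition (\ref{miss}) holds for infinitely many $n$, because $\sqrt n\to\infty$ and $\sqrt{n+1}-\sqrt n\to0$. For each large $n$, it holds for some $s^1\in[K/3,K/2]$. Both assertions follow.
\end{proof}

\end{document}
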